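\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\tors}{\mathfrak{t}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\varepsilon}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Cal}{Cal}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

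\title{The braid group of the continuous preprojective category of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rock and Thomas attached to each permuton an ideal of the continuous preprojective category of type $A$. We show that these ideals induce autoequivalences of a derived category of graded modules, taken modulo almost zero modules. They generate a continuous braid group, for which we give a presentation. This group acts simply transitively on the graded bounded $t$-structures, and it accounts for all graded autoequivalences up to $t$-exact ones. It has a Garside structure whose simple elements are the permutons, and it contains every braid group $B_n$. Finally, it contains the compactly supported area-preserving diffeomorphisms of the open square as a dense subgroup, on which its length function is twice the Calabi invariant.
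\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and goal}
Two groups govern a preprojective algebra of type $A$. The symmetric group controls the module category, through the ideals $I_w$ and the torsion classes they generate \cite{Miz}. The braid group controls the associated $2$-Calabi--Yau category. When lifted to an affine preprojective algebra, the $I_w$ become tilting ideals \cite{IR,BIRS}, and they generate a braid group action. This action is faithful \cite{KS,ST,BT}, and it is the key to the classification of autoequivalences \cite{IU} and of bounded $t$-structures \cite{HW}.

Rock and Thomas \cite{RT} replaced the vertices of the quiver by the points of an interval. They discovered that the continuous counterparts of the $I_w$ are indexed by permutons, and they proved a rigidity property for these ideals. It is less clear what should replace the braid group. There are no simple reflections to serve as generators, and the Demazure product makes permutons into a monoid but not a group \cite{Def,PT}.

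Our goal is to construct this continuous braid group and to prove that it controls the derived category. The answer comes with a geometric description that has no discrete counterpart. The function which bounds a permuton ideal is, in the smooth case, the generating function of an area-preserving twist map of the square. As a result, the continuous braid group lies between the group of area-preserving diffeomorphisms and a metric completion of that group.

Two conventions are in force throughout. Modules are graded by path length, as in the pictures of \cite{RT}. We also discard the \emph{almost zero} modules, on which every loop of positive length acts by zero. In pictures, this means that we ignore whether a region contains its boundary.

\subsection{Organization and Contributions}
In Section~\ref{sec:recollections} we define an abelian category $\A$ of modules over the preprojective category of $(0,1)$, and a triangulated category $\D$ with heart $\A$. We also recall the function $f_\mu(x,y)=x+y-2\mu([0,x]\times[0,y])$ of a permuton $\mu$, and the Demazure product $\star$.

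In Section~\ref{sec:group} we call a pair $(\mu,\nu)$ \emph{reduced} if all the functions $y\mapsto f_\mu(x,y)+f_\nu(y,w)$ are quasiconvex, and we define
\[
\B=\langle\, \beta_\mu,\ \mu\text{ a permuton}\mid \beta_\mu\beta_\nu=\beta_{\mu\star\nu}\text{ for }(\mu,\nu)\text{ reduced}\,\rangle .
\]
We show that the permuton ideals give an action of $\B$ on $\D$. In Section~\ref{sec:torsion} we compute the associated torsion pairs, and in Section~\ref{sec:t} we prove our main result. Here \emph{graded} means compatible with shifts of the grading.

\begin{thm}[Theorems~\ref{thm:t} and~\ref{thm:auto}]\label{thm:1}
The group $\B$ acts simply transitively on the graded bounded $t$-structures of $\D$. Every linear graded autoequivalence of $\D$ is uniquely the product of an element of $\B$ and a $t$-exact autoequivalence. On $\A$, the latter is a shift of the grading, possibly composed with the reflection of the interval.
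\end{thm}

Let $\Delta\in\B$ be the generator given by the antidiagonal permuton. Write $g\le h$ if $g^{-1}h$ is a product of generators. The next theorem is completed in Section~\ref{sec:weak}.

\begin{thm}[Corollary~\ref{cor:garside}, Propositions~\ref{prop:weak} and~\ref{prop:Bn}]\label{thm:2}
The order $\le$ makes $\B$ a lattice. The elements between $1$ and $\Delta$ are the permutons, ordered by inclusion of inversion sets, and every element has a unique greedy normal form. Inversion density extends to a homomorphism $\ell:\B\to\RR$. Every braid group $B_n$ embeds in $\B$.
\end{thm}

In Section~\ref{sec:diffeos} we turn to the group $\HH$ of compactly supported area-preserving diffeomorphisms of $(0,1)^2$. We give $\B$ the interleaving metric coming from its action on $\D$.

\begin{thm}[Theorems~\ref{thm:embed} and~\ref{thm:dense}]\label{thm:3}
There is an injective homomorphism $\rho:\HH\to\B$ with dense image, and $\ell\circ\rho$ is twice the Calabi homomorphism.
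\end{thm}

Thus every graded autoequivalence of $\D$ is, up to a $t$-exact one, a limit of area-preserving diffeomorphisms. In the other direction, every element of $\HH$ acquires a canonical finite factorization into permutons and a power of $\Delta$.

Several ideas come from earlier work. Reducing cohomological amplitude by tilting is the method of \cite{AM,HW}, and Garside theory was used to prove faithfulness in \cite{BT}. Our modules are two-parameter persistence modules. Modulo almost zero modules, these are sheaves of the kind studied by Tamarkin \cite{BP,KZ,Tam}, on which Hamiltonian isotopies and their limits are known to act \cite{GKS,AI}. So an action of $\HH$ is to be expected. The new points are the converse statement and the Garside structure. We use no sheaf theory, and we do not compare the two actions. For rotations of the Gaussian plane, the product formula in Lemma~\ref{lem:compose} is due to Presniakov and Tiskin \cite{PT}. The formula for the Calabi invariant is in the spirit of its description as an average linking number \cite{GG}.

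\section{Recollections on the preprojective category and permutons}\label{sec:recollections}
In this section we fix the categories with which we work and describe their basic modules.

\subsection{Graded modules}
Let $\Bbbk$ be a field and $\II=(0,1)$. The objects of the category $\Lambda=\Lambda_\RR$ of \cite{RT} are the real numbers. The morphisms $y\to x$ have a basis consisting of one path of each length $t\ge|x-y|$, and composition adds lengths. The quotient $\Lambda_\II$ is obtained by killing the objects outside $\II$. A path between $x,y\in\II$ survives exactly when its length is less than
\[
\omega(x,y)=\min(x+y,\,2-x-y)=1-|x+y-1|.
\]

Modules are graded by length, and morphisms have degree zero. Thus a left $\Lambda$-module is a functor to vector spaces from the poset $\RR^2$, where
\[
(y,u)\le(x,t)\iff |x-y|\le t-u .
\]
This is the product order, turned by $45$ degrees. A $\Lambda_\II$-module is one that vanishes for $x\notin\II$. Reversing paths identifies right modules with left modules. We put
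\[
M\sh{s}(x,t)=M(x,t+s),\quad \sigma M(x,t)=M(1-x,t),\quad M^\circ(x,t)=\varinjlim_{u<t}M(x,u).
\]
For $s\geq0$, the loops of length $s$ give a natural map $z^s:M\to M\sh s$.

The functor $M\mapsto M^\circ$ is exact, and $M^\circ=0$ if and only if $z^s=0$ on $M$ for all $s>0$. We call $M$ \emph{firm} if $M^\circ\to M$ is an isomorphism. Firm modules are closed under kernels, colimits and extensions. They are the usual model for the quotient by the almost zero modules.

\begin{definition}
Let $\A$ be the category of firm $\Lambda_\II$-modules. Let $\D$ be the full subcategory of the bounded derived category of $\Lambda$-modules formed by the complexes with cohomology in $\A$. A subcategory or $t$-structure is \emph{graded} if it is stable under all $\sh s$. A triangle autoequivalence $\Theta$ is \emph{graded} if $\Theta(X\sh s)\cong\Theta(X)\sh s$ for all $X$ and $s$.
\end{definition}

The standard $t$-structure $(\D^{\le0},\D^{\ge0})$ has heart $\A$. The definition imitates the discrete one, which uses complexes over the affine preprojective algebra with cohomology supported on the Dynkin subquiver.

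Let $L_{-\infty}$ be the constant module $\Bbbk$. For a $1$-Lipschitz function $a:\RR\to\RR$, let $L_a$ be its submodule supported on $\{t>a(x)\}$. The nonzero firm submodules of $L_a$ are the $L_b$ with $b\ge a$. We have $L_a\sh s=L_{a-s}$, $L_a+L_b=L_{\min(a,b)}$ and $L_a\cap L_b=L_{\max(a,b)}$.

\subsection{Permutons and their ideals}
A \emph{permuton} is a probability measure $\mu$ on $[0,1]^2$ with uniform marginals. Put
\[
C_\mu(x,y)=\mu([0,x]\times[0,y]),\qquad f_\mu(x,y)=x+y-2C_\mu(x,y).
\]
By the usual characterization of distribution functions, a continuous function $f$ on $[0,1]^2$ is of the form $f_\mu$ if and only if it equals $|x-y|$ on the boundary and
\begin{equation}\label{eq:monge}
x\mapsto f(x,y)-f(x,y')\text{ is weakly increasing whenever }y<y'.
\end{equation}
This condition is symmetric in the two variables. We extend $f_\mu$ by $|x-y|$ outside the square. It is then $1$-Lipschitz in each variable. The diagonal permuton $\id$ has $f_\id=|x-y|$, and the antidiagonal permuton $\delta$ has $f_\delta=\omega$ on the square. For any $\mu,\nu$ there is a permuton $\mu\star\nu$, the \emph{Demazure product}, with
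\[
f_{\mu\star\nu}(x,w)=\min_y\,\bigl(f_\mu(x,y)+f_\nu(y,w)\bigr).
\]
Up to conventions, this is \cite[Proposition 3.2]{Def}; see also \cite{PT}.

For $y\in\II$, define objects of $\A$ by
\[
Q_y=L_{|\cdot-y|}/L_{f_\delta(\cdot,y)},\qquad J_\mu^y=L_{f_\mu(\cdot,y)}/L_{f_\delta(\cdot,y)}\subseteq Q_y .
\]
They are obtained by applying $(-)^\circ$ to the representable $\Lambda_\II$-module $P_y$, and to the summand $D_\mu^y\subseteq P_y$ of the permuton ideal of \cite{RT}.

\begin{lemma}\label{lem:Q}
Let $y\in\II$.
\begin{enumerate}
\item Let $a$ be $1$-Lipschitz, with $a(0)=y$ and $a(1)=1-y$. Among $\Lambda_\II$-modules, the largest quotient of $L_a$ is supported on $\{x\in\II,\ a(x)<t\le\omega(x,y)\}$, and the largest submodule of $L_{-\infty}/L_a$ is supported on $\{x\in\II,\ |x-y|<t\le a(x)\}$.
\item For $M\in\A$ we have $\Hom(M,Q_y\sh s)\cong M(1-y,1-s)^*$.
\item The objects $Q_y\sh s$, for $y\in\II$ and $s\in\RR$, generate $\A$.
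\end{enumerate}
\end{lemma}
\begin{proof}
Every path entering or leaving $\II$ factors through $0$ or $1$. For $x\in\II$, the element of $L_a$ at $(x,t)$ comes from $0$ or $1$ if and only if $t>\omega(x,y)$. A nonzero element of $L_{-\infty}/L_a$ at $(x,t)$ dies at both $0$ and $1$ if and only if $t+x>y$ and $t+1-x>1-y$. This proves (1).

The module $E=L_{-\infty}/L_{\omega(\cdot,y)}$ is supported on the points $\le(1-y,1)$, so $\Hom(M,E)=M(1-y,1)^*$. By (1), every map $M\to E$ lands in $Q_y$. Shifting gives (2).

If $M\in\A$, each element of $M(y,t)$ comes from $M(y,u)$ for some $u<t$. It is therefore in the image of a map $Q_y\sh{-u}\to M$, which proves (3).
\end{proof}

In particular, $\A$ is a Grothendieck category.

\section{A continuous braid group}\label{sec:group}
In this section we define $\B$ and show that it acts on $\D$.

\subsection{Definition}
A function is \emph{quasiconvex} if its strict sublevel sets are intervals, possibly empty. A continuous function on $[0,1]$ is quasiconvex if and only if it weakly decreases and then weakly increases.

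\begin{definition}
A pair of permutons $(\mu,\nu)$ is \emph{reduced} if $y\mapsto f_\mu(x,y)+f_\nu(y,w)$ is quasiconvex on $[0,1]$ for all $x,w\in[0,1]$. The \emph{continuous braid group} $\B$ has a generator $\beta_\mu$ for each permuton, and a relation $\beta_\mu\beta_\nu=\beta_{\mu\star\nu}$ for each reduced pair. Let $\B^+$ be the submonoid generated by the $\beta_\mu$, and put $\Delta=\beta_\delta$. We write $g\le h$ if $g^{-1}h\in\B^+$.
\end{definition}

For a reduced pair, the sum above is quasiconvex on $\RR$ for all real $x$ and $w$. Indeed, if $x,w\in[0,1]$, it decreases for $y\le0$ and increases for $y\ge1$. If $x\notin\II$ or $w\notin\II$, it has the form $|y-v|+a(y)$ with $a$ being $1$-Lipschitz, and such a function is always quasiconvex. Note also that $\beta_\id=1$.

Let $\mu^*$ be the image of $\mu$ under the rotation $(x,y)\mapsto(y,1-x)$. On the square,
\begin{equation}\label{eq:star}
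f_{\mu^*}(y,w)=1-f_\mu(1-w,y).
\end{equation}

\begin{lemma}\label{lem:complement}
The pair $(\mu,\mu^*)$ is reduced, and $\mu\star\mu^*=\delta$.
\end{lemma}
\begin{proof}
The function $y\mapsto1+f_\mu(x,y)-f_\mu(1-w,y)$ is monotone by \eqref{eq:monge}. Its values at $0$ and $1$ are $x+w$ and $2-x-w$.
\end{proof}

Hence $\beta_\mu\beta_{\mu^*}=\Delta$ and $\beta_\mu\Delta=\Delta\beta_{\mu^{**}}$. So $\Delta$ normalizes $\B^+$, and every element of $\B$ has the form $\Delta^{-n}p$ with $n\ge0$ and $p\in\B^+$.

\subsection{Permuton ideals are invertible}
We begin by computing tensor products.

\begin{lemma}\label{lem:tor}
Let $a$ and $b$ be $1$-Lipschitz, and regard $L_a$ as a right module.
\begin{enumerate}
\item If $a=|\cdot-v|+c$, then $L_a$ is flat and $(L_a\otimes_\Lambda M)_t=M^\circ(v,t-c)$.
\item The flat dimension of $L_a$ is at most $1$, and $\Tor_1(L_a,L_b)=0$.
\item The space $(L_a\otimes_\Lambda L_b)_t$ has a basis indexed by the connected components of $\{y\in\RR\mid a(y)+b(y)<t\}$.
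\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $L_a$ is the directed union of the representable modules generated at $(v,u)$ for $u>c$. Both assertions follow.

A finitely generated submodule of $L_a$ has generators at pairwise incomparable points $p_1,\dots,p_r$, which we list from left to right. Write $P(p)$ for the representable module at $p$. Then $\bigoplus_{i<r}P(p_i\vee p_{i+1})\to\bigoplus_iP(p_i)$ is a projective resolution of this submodule, because the indices $i$ with $p_i\le p$ are consecutive for every $p$. Passing to the union, $L_a$ has flat dimension at most $1$. Hence $\Tor_1(L_a,L_b)$ embeds in $\Tor_1(L_a,L_{-\infty})$. The latter is zero, since $L_{-\infty}$ is a directed union of representables.

By definition, $(L_a\otimes M)_t$ is the colimit of $M$ over $\{(y,u)\mid u<t-a(y)\}$. For $M=L_b$, it has a basis indexed by the components of the poset $W=\{(y,u)\mid b(y)<u<t-a(y)\}$. The set $W$ is open, its vertical fibres are chains, and it contains the segment between any two of its points that are comparable. So its components as a poset correspond to the components of its projection $\{a+b<t\}$.
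\end{proof}

Let $f:\RR^2\to\RR$ be $1$-Lipschitz in each variable. Define a bimodule $K_f$ by letting $K_f(x,y)$ have one basis element in each degree $t>f(x,y)$, with paths acting on either side by adding their length. We write $K_\mu$ for $K_{f_\mu}$. This is an ideal of $\Lambda$, whose image in $\Lambda_\II$ is $\bigoplus_yJ_\mu^y$. Put
\[
\Phi_f=K_f\otimes^{\mathbf L}_\Lambda-,\qquad \Phi_\mu=\Phi_{f_\mu}.
\]
These functors commute with $\sh s$ and with $z^s$. The module $K_f\otimes M$ is always firm, since tensor products commute with colimits. The value of $\Phi_fX$ at $x$ is $L_{f(x,\cdot)}\otimes^{\mathbf L}X$. So Lemma~\ref{lem:tor}(1) gives the following for $X\in\D$:
\begin{equation}\label{eq:vanish}
\text{if }f(x,\cdot)=|\cdot-v|+c\text{ with }v\notin\II,\text{ then }\Phi_fX\text{ is acyclic at }x.
\end{equation}
Together with Lemma~\ref{lem:tor}(2), this shows that $\Phi_\mu$ preserves $\D$ and that
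\begin{equation}\label{eq:amp}
\Phi_\mu\D^{\le0}\subseteq\D^{\le0},\qquad\Phi_\mu\D^{\ge0}\subseteq\D^{\ge-1}.
\end{equation}

\begin{proposition}\label{prop:action}
Each $\Phi_\mu$ is an autoequivalence of $\D$, and $\Phi_\delta\cong\sigma\sh{-1}[1]$. The assignment $\beta_\mu\mapsto\Phi_\mu$ extends to a homomorphism $g\mapsto\Phi_g$ from $\B$ to the group of isomorphism classes of autoequivalences of $\D$.
\end{proposition}
\begin{proof}
Suppose that $(\mu,\nu)$ is reduced. By Lemma~\ref{lem:tor}, multiplication $K_\mu\otimes K_\nu\to K_{\mu\star\nu}$ is an isomorphism, and the higher Tor groups vanish. Thus $\Phi_\mu\Phi_\nu\cong\Phi_{\mu\star\nu}$.

To compute $\Phi_\delta$, put
\[
a(x,y)=|x|+|y|,\quad b(x,y)=|x-1|+|y-1|,\quad c(x,y)=1+|x+y-1|.
\]
There is an exact sequence
\[
0\to K_{\max(a,b)}\to K_a\oplus K_b\to K_{\min(a,b)}\to0 .
\]
By \eqref{eq:vanish}, $\Phi_a$ and $\Phi_b$ vanish on $\D$. Hence $\Phi_{\min(a,b)}\cong\Phi_{\max(a,b)}[1]$ on $\D$.

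We have $\min(a,b)\ge f_\delta$ and $\max(a,b)\ge c$, with equality when $x\in[0,1]$. When $x\notin[0,1]$, all four functions satisfy the hypothesis of \eqref{eq:vanish}. The inclusions of bimodules therefore induce isomorphisms $\Phi_{\min(a,b)}\cong\Phi_\delta$ and $\Phi_{\max(a,b)}\cong\Phi_c$ on $\D$. Finally, $\Phi_c\cong\sigma\sh{-1}$ on $\D$ by Lemma~\ref{lem:tor}(1).

Thus $\Phi_\delta$ is an equivalence. Given $\mu$, choose $\kappa$ with $\kappa^*=\mu$. Then $\Phi_\kappa\Phi_\mu\cong\Phi_\delta\cong\Phi_\mu\Phi_{\mu^*}$, so $\Phi_\mu$ is an equivalence as well.
\end{proof}

\section{Permuton ideals and torsion classes}\label{sec:torsion}
In this section we show that the functors $\Phi_\mu$ realize every graded tilt of $\A$. A \emph{torsion class} in $\A$ is a class closed under quotients, extensions and direct sums.

By \eqref{eq:amp} and Proposition~\ref{prop:action}, $\Phi_\mu\D^{\le0}$ is the aisle of a $t$-structure, and it lies between $\D^{\le-1}$ and $\D^{\le0}$. Such a $t$-structure is a Happel--Reiten--Smal\o{} tilt \cite[Lemma 1.1.2]{Pol}. This means that
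\[
\T_\mu=\A\cap\Phi_\mu\D^{\le0},\qquad\F_\mu=\A\cap\Phi_\mu\D^{\ge1}
\]
form a torsion pair, that
\[
\Phi_\mu\D^{\le0}=\{X\in\D^{\le0}\mid H^0X\in\T_\mu\},
\]
and that $\Phi_\mu\A$ consists of the $X$ with $H^0X\in\T_\mu$, $H^{-1}X\in\F_\mu$, and no other cohomology. Both classes are graded.

\begin{lemma}\label{lem:PhiQ}
We have $H^0\Phi_\mu Q_y\cong J_\mu^y$ and $H^{-1}\Phi_\mu Q_y\cong(Q_{1-y}/J_\mu^{1-y})\sh{-1}$. Consequently, $J_\mu^y\in\T_\mu$ and $Q_y/J_\mu^y\in\F_\mu$ for all $y\in\II$.
\end{lemma}
\begin{proof}
Put $a=|\cdot|+y$ and $b=|\cdot-1|+1-y$. Then $\min(a,b)=f_\delta(\cdot,y)$ and $\max(a,b)=1+|\cdot-(1-y)|$. So $Q_y$ has the flat resolution
\[
L_{\max(a,b)}\to L_a\oplus L_b\to L_{|\cdot-y|}.
\]
Tensoring with $K_\mu$ gives
\[
L_{1+f_\mu(\cdot,1-y)}\to L_a\oplus L_b\to L_{f_\mu(\cdot,y)},
\]
where the maps are inclusions up to sign. The cohomology of this complex is $L_{f_\mu(\cdot,y)}/L_{\min(a,b)}$ in degree $0$, and $L_{\max(a,b)}/L_{1+f_\mu(\cdot,1-y)}$ in degree $-1$.
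\end{proof}

In particular, $\Hom(J_\mu^x,(Q_y/J_\mu^y)\sh s)=0$. This is the form that the rigidity theorem of \cite{RT} takes in $\A$.

\begin{proposition}\label{prop:torsion}
Every graded torsion class in $\A$ equals $\T_\mu$ for a unique permuton $\mu$.
\end{proposition}
\begin{proof}
Uniqueness holds because $J_\mu^y$ is the torsion submodule of $Q_y$ for $\T_\mu$. Let $\T$ be a graded torsion class, and let $\tors M$ be the largest subobject of $M$ in $\T$. For $y\in\II$, write
\[
\tors Q_y=L_{f(\cdot,y)}/L_{f_\delta(\cdot,y)},\qquad |x-y|\le f(x,y)\le f_\delta(x,y).
\]
The natural map $Q_y\to Q_{y'}\sh{|y-y'|}$ preserves torsion submodules, so $f$ is $1$-Lipschitz in $y$ as well as in $x$. The displayed bounds show that $f$ extends continuously to $[0,1]^2$, with boundary values $|x-y|$.

We claim that \eqref{eq:monge} holds. Let $y<y'$ in $\II$, and put $h=f(\cdot,y)-f(\cdot,y')$. Then $h\le y'-y=h(1)$. Suppose that $h(x_1)>c>h(x_2)$ for some $x_1<x_2$ in $[0,1]$. The component $V$ of $\{h<c\}$ containing $x_2$ is then contained in $\II$. The module
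\[
L_{f(\cdot,y)-c}\big/\bigl(L_{f(\cdot,y)-c}\cap L_{f(\cdot,y')}\bigr)
\]
is supported over $\{h<c\}$. Every path entering or leaving $V$ factors through an endpoint of $V$, so the part $N$ lying over $V$ is a direct summand. Thus $N$ is a nonzero $\Lambda_\II$-module which is both a quotient of $L_{f(\cdot,y)}\sh c$ and a submodule of $L_{-\infty}/L_{f(\cdot,y')}$. By Lemma~\ref{lem:Q}(1), it is a quotient of $(\tors Q_y)\sh c$ and a submodule of $Q_{y'}/\tors Q_{y'}$. This is impossible, and the claim follows. So $f=f_\mu$ for a permuton $\mu$, and $\tors Q_y=J_\mu^y$.

Each object of $\T_\mu$ has the form $H^0\Phi_\mu M=K_\mu\otimes M$ with $M\in\A$. By Lemmas~\ref{lem:Q}(3) and~\ref{lem:PhiQ}, it is a quotient of a direct sum of shifts of the $J_\mu^y$. Hence $\T_\mu\subseteq\T$.

If the inclusion were strict, there would be a nonzero $N\in\T\cap\F_\mu$. Write $N[1]\cong\Phi_\mu M$ with $M\in\A$. Lemma~\ref{lem:Q}(2) gives a nonzero map $M\to Q_y\sh s$, and hence a nonzero map $N[1]\to\Phi_\mu Q_y\sh s$. The target lies in $\D^{\ge-1}$, so we obtain a nonzero map
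\[
N\to H^{-1}\Phi_\mu Q_y\sh s\cong(Q_{1-y}/\tors Q_{1-y})\sh{s-1}.
\]
This contradicts $N\in\T$.
\end{proof}

\section{The braid group classifies \texorpdfstring{$t$}{t}-structures and autoequivalences}\label{sec:t}
In this section we prove Theorem~\ref{thm:1} and deduce the Garside structure on $\B$.

\subsection{Bounded \texorpdfstring{$t$}{t}-structures}
Let $\mathfrak U$ be the collection of graded, strictly full subcategories $\U\subseteq\D$ with the following two properties:
\begin{itemize}
\item $\U$ is closed under extensions, under $[1]$, and under those coproducts which exist in $\D$;
\item $\D^{\le-n}\subseteq\U\subseteq\D^{\le n}$ for some $n$.
\end{itemize}
The group $\B$ acts on $\mathfrak U$ by $g\U=\Phi_g\U$. Put $\U_0=\D^{\le0}$, so that $\Delta^n\U_0=\D^{\le-n}$.

\begin{lemma}\label{lem:tilt}
If $\U\in\mathfrak U$ and $\D^{\le-n}\subseteq\U\subseteq\D^{\le0}$, then $\U=\beta_{\mu_1}\cdots\beta_{\mu_n}\U_0$ for some permutons $\mu_1,\dots,\mu_n$.
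\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $\T=\{M\in\A\mid M[n-1]\in\U\}$. This class is graded and closed under extensions and sums. It is closed under quotients because $\A[n]\subseteq\U$. By Proposition~\ref{prop:torsion}, $\T=\T_\mu$ for some $\mu$.

Put $\V=\beta_\mu\U_0=\{X\in\U_0\mid H^0X\in\T\}$. Truncation shows that $\V[n-1]\subseteq\U$. For $X\in\U$, the outer terms of the triangle
\[
X[n-1]\to(H^0X)[n-1]\to(\tau^{\le-1}X)[n]
\]
lie in $\U$, so $H^0X\in\T$. Hence $\U\subseteq\V$. Therefore $\beta_\mu^{-1}\U$ lies between $\D^{\le-(n-1)}$ and $\D^{\le0}$, and the inductive hypothesis applies.
\end{proof}

\begin{lemma}\label{lem:reduced}
If $\D^{\le-1}\subseteq\beta_\mu\beta_\nu\U_0$, then $(\mu,\nu)$ is reduced.
\end{lemma}
\begin{proof}
Taking right orthogonals gives $\Phi_\mu\Phi_\nu\D^{\ge1}\subseteq\D^{\ge0}$. So $\Tor_1(K_\mu,N)=0$ for $N\in\F_\nu$. By Lemma~\ref{lem:PhiQ}, we may take $N=L_{|\cdot-w|}/L_{f_\nu(\cdot,w)}$ for any $w\in\II$. It follows that $K_\mu\otimes L_{f_\nu(\cdot,w)}$ embeds in $L_{f_\mu(\cdot,w)}$, which has dimension at most one at every point. Now apply Lemma~\ref{lem:tor}(3).
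\end{proof}

\begin{lemma}\label{lem:head}
If $p\in\B^+$ and $p\,\U_0\subseteq\beta_\lambda\U_0$, then $\beta_\lambda^{-1}p\in\B^+$.
\end{lemma}
\begin{proof}
We use induction on the number of generators in an expression for $p$. If there are none, then $\T_\lambda=\A$, and so $\lambda=\id$. Otherwise write $p=\beta_\mu q$, and put $\V=\beta_\mu\U_0\cap\beta_\lambda\U_0$.

Both $\V$ and $\beta_\mu^{-1}\V$ belong to $\mathfrak U$ and lie between $\D^{\le-1}$ and $\D^{\le0}$. By Lemma~\ref{lem:tilt}, $\V=\beta_\kappa\U_0=\beta_\mu\beta_\nu\U_0$ for some $\kappa$ and $\nu$. The pair $(\mu,\nu)$ is reduced by Lemma~\ref{lem:reduced}, and $\mu\star\nu=\kappa$ by the uniqueness in Proposition~\ref{prop:torsion}. Thus $\beta_\kappa=\beta_\mu\beta_\nu$. In the same way, $\beta_\kappa=\beta_\lambda\beta_{\nu'}$ for some $\nu'$.

Since $p\,\U_0\subseteq\V$, we have $q\,\U_0\subseteq\beta_\nu\U_0$. By induction, $q=\beta_\nu q'$ with $q'\in\B^+$. Then $p=\beta_\kappa q'=\beta_\lambda\beta_{\nu'}q'$.
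\end{proof}

\begin{theorem}\label{thm:t}
The map $g\mapsto g\,\U_0$ is a bijection from $\B$ to $\mathfrak U$, and $g\le h$ if and only if $h\,\U_0\subseteq g\,\U_0$. The members of $\mathfrak U$ are exactly the aisles of the graded bounded $t$-structures on $\D$.
\end{theorem}
\begin{proof}
Surjectivity follows from Lemma~\ref{lem:tilt}, after applying a power of $\Delta$. If $g\in\B^+$, then $g\,\U_0\subseteq\U_0$. Conversely, suppose that $g\,\U_0\subseteq\U_0$, and write $g=\Delta^{-n}p$ with $p\in\B^+$. Then $p\,\U_0\subseteq\Delta^n\U_0$, and $n$ applications of Lemma~\ref{lem:head} give $g\in\B^+$. This proves the assertion about the order.

Now suppose that $g\,\U_0=\U_0$. Then $g=\beta_{\mu_1}\cdots\beta_{\mu_m}$ for some $\mu_i$, and $\U_0=g\,\U_0\subseteq\beta_{\mu_1}\U_0$ forces $\mu_1=\id$. Continuing, we find that $g=1$. This proves injectivity.

Each $g\,\U_0$ is the aisle of a graded bounded $t$-structure. Conversely, let $\U$ be such an aisle. As a left orthogonal, it is closed under coproducts and summands. Suppose that for every $n\ge0$ there is $M_n\in\A$ with $M_n[n]\notin\U$. Then $(\bigoplus_jM_j)[n]\notin\U$ for every $n\ge 0$, which contradicts boundedness. So $\A[n]\subseteq\U$ for large $n$. Similarly, $\A[-n]\subseteq\U^\perp$ for large $n$. It follows that $\D^{\le-n}\subseteq\U\subseteq\D^{\le n}$, so $\U\in\mathfrak U$.
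\end{proof}

\begin{corollary}\label{cor:garside}
The relation $\le$ is a left-invariant partial order on $\B$, with the following properties.
\begin{enumerate}
\item It is a lattice order. Moreover, every nonempty bounded subset has a join and a meet.
\item We have $\Delta^i\le g\le\Delta^j$ if and only if $\Phi_g\A\subseteq\D^{\ge-j}\cap\D^{\le-i}$.
\item The elements between $1$ and $\Delta^n$ are the products of $n$ generators. The map $\mu\mapsto\beta_\mu$ is injective.
\item Every $g\in\B$ has a unique expression $g=\Delta^r\beta_{\mu_1}\cdots\beta_{\mu_m}$ with $r\in\mathbb Z$, $m\geq0$, $\mu_i\notin\{\id,\delta\}$, and $\beta_{\mu_i}=\Delta\wedge(\beta_{\mu_i}\cdots\beta_{\mu_m})$ for all $i$.
\end{enumerate}
\end{corollary}
\begin{proof}
Every finite subset of $\B$ lies between two powers of $\Delta$. The intersection of a nonempty family in $\mathfrak U$ whose members contain a common $\D^{\le-n}$ is again in $\mathfrak U$. This gives joins, and the meet of a set is the join of its lower bounds. Part (2) restates the inclusions $\D^{\le-j}\subseteq g\,\U_0\subseteq\D^{\le-i}$. Part (3) follows from \eqref{eq:amp}, Lemma~\ref{lem:tilt} and Proposition~\ref{prop:torsion}.

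In (4), $r$ must be the largest integer with $\Delta^r\le g$, and the $\mu_i$ are then determined recursively. It remains to see that the recursion stops. Let $1\le p\le\Delta^n$ with $n\geq1$. By (3), $p=\beta_\nu p'$ with $1\le p'\le\Delta^{n-1}$. Then $\Delta\wedge p=\beta_\nu q$ with $q\in\B^+$, and
\[
(\Delta\wedge p)^{-1}p=q^{-1}p'\le q^{-1}\Delta^{n-1}\le\Delta^{n-1},
\]
because $\Delta$ normalizes $\B^+$. So the recursion stops after at most $n$ steps. For the last condition on the $\mu_i$, note that $\mu_i=\delta$ would imply $\Delta^{r+1}\le g$.
\end{proof}

Thus $\B^+$ has the lattice properties of a Garside monoid \cite{DDGKM}, with a continuum of simple elements.

\subsection{Autoequivalences}

\begin{theorem}\label{thm:auto}
Let $\Theta$ be a $\Bbbk$-linear graded autoequivalence of $\D$. There are unique $g\in\B$, $e\in\{0,1\}$ and $s\in\RR$ such that $\Phi_g^{-1}\Theta$ is $t$-exact and its restriction to $\A$ is isomorphic to $\sigma^e\sh s$.
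\end{theorem}
\begin{proof}
By Theorem~\ref{thm:t}, there is a unique $g$ with $\Theta\,\U_0=g\,\U_0$. Let $\Psi$ be the autoequivalence of $\A$ induced by $\Phi_g^{-1}\Theta$. Lemma~\ref{lem:Q}(2) shows that the $Q_y\sh s$ are injective, and that $\Hom(Q_y,Q_{y'}\sh s)$ is one-dimensional if
\begin{equation}\label{eq:hom}
|y-y'|\le s<\omega(y,y')
\end{equation}
and is zero otherwise. So the $Q_y\sh s$ are pairwise non-isomorphic indecomposable injectives.

We first show that there are no others. Let $E$ be an indecomposable injective in $\A$, so that any finitely many nonzero subobjects of $E$ have nonzero intersection. By Lemma~\ref{lem:Q}(3), $E$ has a nonzero subobject $N=L_a/L_b$. Put $V=\{a<b\}\subseteq\II$. For $x\in V$ and small $\e>0$, the image of $L_{b(x)-\e+|\cdot-x|}$ in $N$ is a nonzero subobject. It lies over the set
\[
\{x'\in\II\mid b(x')>b(x)-\e+|x'-x|\}.
\]
By compactness, the closures of all these sets have a common point $x_0$. Hence $b(x_0)=b(x)+|x_0-x|$ for all $x\in V$. It follows that $x_0\in V$, and that every nonzero space $N(x,t)$ maps isomorphically to $N(x_0,b(x_0))$. By Lemma~\ref{lem:Q}(2), $N$ embeds in a shift of $Q_{1-x_0}$. This shift and $E$ are both injective envelopes of $N$, so they are isomorphic.

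Thus $\Psi Q_y\cong Q_{\gamma(y)}\sh{c(y)}$ for a bijection $\gamma$ of $\II$. Comparing the least values of $s$ in \eqref{eq:hom} gives
\[
|\gamma(y)-\gamma(y')|=|y-y'|+c(y')-c(y).
\]
Exchanging $y$ and $y'$, we see that $c$ is constant and that $\gamma$ is an isometry. After composing $\Psi$ with the inverse of a unique $\sigma^e\sh s$, we may assume that it fixes each $Q_y\sh s$ up to isomorphism.

Write $Q_p=Q_y\sh s$ for $p=(y,s)$ in the strip $\II\times\RR$. By \eqref{eq:hom}, $\Hom(Q_p,Q_q)\ne0$ if and only if $p\le q$ and the order interval $[p,q]\subset\RR^2$ lies in the strip. This space is then spanned by a natural map. After choosing isomorphisms $\Psi Q_p\cong Q_p$, the functor $\Psi$ multiplies this map by a scalar $\chi(q,p)\in\Bbbk^\times$.

On the interior of an order interval $[p,r]$ in the strip, we have $\chi(q',q)=\xi(q')/\xi(q)$, where $\xi=\chi(\cdot,p)$. Two such interiors meet in an open rectangle, on which the two functions $\xi$ differ by a constant factor. The strip is simply connected, so these functions can be rescaled to agree. Every closed order interval in the strip lies in the interior of another. Hence $\Psi$ is isomorphic to the identity on the full subcategory of the $Q_p$. These objects generate $\A$, so the restricted Yoneda functor is fully faithful by the Gabriel--Popescu theorem. Therefore $\Psi$ is isomorphic to the identity on $\A$.
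\end{proof}

\section{The continuous braid group recovers the braid groups}\label{sec:weak}
In this section we describe the order on the generators, and we use it to define the length and to embed $B_n$.

Let $S=(0,1)^2$, with coordinates $(x,p)$ and its area measure. For a permuton $\mu$, let $F_\mu(x,\cdot)$ be the conditional distribution function of the second coordinate, given that the first is $x$. For each $y$, we have $F_\mu(x,y)=\partial_xC_\mu(x,y)$ for almost all $x$. Define $Y_\mu:S\to[0,1]$ by
\[
Y_\mu(x,p)\le y\iff p\le F_\mu(x,y).
\]
Then $(x,Y_\mu)$ has law $\mu$. The \emph{inversion set} of $\mu$ is
\[
\Inv(\mu)=\{((x,p),(x',p'))\in S^2\mid x<x',\ Y_\mu(x,p)>Y_\mu(x',p')\},
\]
considered up to null sets. Its volume is
\begin{equation}\label{eq:length}
\ell(\mu)=\tfrac12-\int C_\mu\,d\mu .
\end{equation}

\begin{proposition}\label{prop:weak}
We have $\beta_\mu\le\beta_\lambda$ if and only if $\Inv(\mu)\subseteq\Inv(\lambda)$. In this case $\beta_\mu^{-1}\beta_\lambda=\beta_\nu$, where $\nu$ is the law of $(Y_\mu,Y_\lambda)$. Moreover, $\ell$ extends to a homomorphism $\B\to\RR$ which is positive on $\B^+\setminus\{1\}$.
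\end{proposition}
\begin{proof}
Choose $\kappa$ with $\kappa^*=\lambda$. Then $\beta_\mu\le\beta_\lambda$ if and only if $\beta_\kappa\beta_\mu\le\Delta$. By Lemma~\ref{lem:reduced}, this holds if and only if $(\kappa,\mu)$ is reduced. By \eqref{eq:star}, that means that all the functions
\[
G(x)=f_\mu(x,y)-f_\lambda(x,w),\qquad y,w\in[0,1],
\]
are quasiconvex on $[0,1]$.

We have $G'(x)=2(F_\lambda(x,w)-F_\mu(x,y))$ almost everywhere. Quasiconvexity fails exactly when $G'(x)>0>G'(x')$ on a set of pairs $x<x'$ of positive measure. Equivalently, the conditions
\[
x<x',\qquad Y_\mu(x,p)>y\ge Y_\mu(x',p'),\qquad Y_\lambda(x,p)\le w<Y_\lambda(x',p')
\]
define a subset of $S^2$ of positive measure. Ties between the values of $Y_\lambda$ have measure zero, and rational $y,w$ suffice to separate distinct values. So such $y,w$ exist if and only if $\Inv(\mu)\setminus\Inv(\lambda)$ has positive measure.

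Suppose that $\beta_\mu\le\beta_\lambda$, and put $\nu=(\kappa\star\mu)^*$. Then $\beta_\kappa\beta_\mu\beta_\nu=\Delta=\beta_\kappa\beta_\lambda$, so $\beta_\mu\beta_\nu=\beta_\lambda$. By \eqref{eq:star} and quasiconvexity,
\[
f_\nu(y,w)=-\min G=w-y+2\int_0^1\max\bigl(F_\mu(x,y)-F_\lambda(x,w),0\bigr)\,dx .
\]
Hence $C_\nu(y,w)=\int_0^1\min(F_\mu(x,y),F_\lambda(x,w))\,dx$, which is the area of $\{Y_\mu\le y,\ Y_\lambda\le w\}$. This identifies $\nu$.

It follows that $\ell(\nu)$ is the volume of the symmetric difference of $\Inv(\mu)$ and $\Inv(\lambda)$, which is $\ell(\lambda)-\ell(\mu)$. Thus $\ell$ respects the defining relations of $\B$. If $\ell(\mu)=0$, then $\Inv(\mu)\subseteq\Inv(\id)$, so $\beta_\mu=1$.
\end{proof}

For $w\in\mathfrak S_n$, divide $[0,1]$ into $n$ equal blocks, and let $T_w$ translate the $i$th block onto the $w(i)$th. Let $\pi_w$ be the law of $(x,T_wx)$. Write $b_1,\dots,b_{n-1}$ for the standard generators of $B_n$, and $s_i$ for the adjacent transpositions.

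\begin{proposition}\label{prop:Bn}
There is an injective homomorphism $\iota:B_n\to\B$ with $\iota(b_i)=\beta_{\pi_{s_i}}$.
\end{proposition}
\begin{proof}
The set $\Inv(\pi_w)$ consists of the pairs of points lying over blocks $i<j$ with $w(i)>w(j)$. By Proposition~\ref{prop:weak}, $\beta_{\pi_u}\beta_{\pi_v}=\beta_{\pi_{vu}}$ whenever the Coxeter lengths of $u$ and $v$ add. So the braid relations hold, and $\iota$ exists.

For $i\ne j$, let $b_i\vee b_j$ be $b_ib_j$ or $b_ib_jb_i$, according as $|i-j|>1$ or $|i-j|=1$. Its image is $\beta_{\pi_w}$, where $w$ is the longest element of $\langle s_i,s_j\rangle$. By transitivity, an inversion set containing $\Inv(\pi_{s_i})$ and $\Inv(\pi_{s_j})$ contains $\Inv(\pi_w)$. Hence $\iota(b_i\vee b_j)=\iota(b_i)\vee\iota(b_j)$.

We conclude with an argument of Crisp \cite{Cri}. We claim that $\iota(p)\le\iota(q)$ implies $p\le q$ for positive braids, where $B_n$ has its prefix order. We use induction on the length of $q$. We may assume that $p\neq1$, and then $q\ne1$ by positivity of $\ell$. Write $p=b_ip'$ and $q=b_jq'$. If $i\ne j$, write $b_i\vee b_j=b_jr$. Then $\iota(r)\le\iota(q')$, so $r\le q'$ by induction, and $b_i\le q$. In either case $q=b_iq''$ with $q''$ positive, and induction gives $p'\le q''$. This proves the claim. Every braid is a quotient of two positive braids, so $\iota$ is injective.
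\end{proof}

\section{Area-preserving diffeomorphisms are dense}\label{sec:diffeos}
In this section we prove Theorem~\ref{thm:3}. Recall that $\HH$ is the group of compactly supported area-preserving diffeomorphisms of $S$. Paths and homotopies in $\HH$ are understood to be piecewise smooth and supported in a fixed compact set. By the theorems of Smale and Moser \cite{Sma,Mos}, $\HH$ is path connected and every loop in it is null-homotopic.

A path $(\phi_t)_{t\in[0,1]}$ starting at the identity is the flow of $\dot x=\partial_pH_t$, $\dot p=-\partial_xH_t$ for compactly supported functions $H_t$. The Calabi invariant is $\Cal(\phi_1)=\int_0^1\int_SH_t\,dx\,dp\,dt$.

We say that a statement holds for \emph{small} $\phi$ if, for each compact $Z\subset S$, it holds for all $\phi\in\HH$ supported in $Z$ and sufficiently $C^1$-close to the identity.

\subsection{Twist maps}
Apply the inverse of the standard normal distribution function to both coordinates. This identifies $S$ with the plane, and area with Gaussian measure. Let $R_\theta$ be the area-preserving diffeomorphism of $S$ that corresponds to counterclockwise rotation by $\theta$. We write $R=R_{\pi/2}$, so that $R(y,q)=(1-q,y)$.

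\begin{definition}
A \emph{twist map of angle} $\theta\in(0,\pi)$ is an area-preserving diffeomorphism $A:(y,q)\mapsto(x,p)$ of $S$ which equals $R_\theta$ outside a compact set and satisfies $\partial x/\partial q<0$ everywhere. Let $\mu_A$ be the law of $(x,y)$. It is a permuton, and we write $\beta_A$, $C_A$ and $f_A$ for the associated objects.
\end{definition}

Each $R_\theta$ with $0<\theta<\pi$ is a twist map. If $A$ is a twist map, then so is $\phi A$ for small $\phi$, and so is $R_{-\e}A$ for small $\e>0$.

For fixed $y$, the map $q\mapsto x$ is a decreasing diffeomorphism of $\II$. Since $A$ has Jacobian one, for fixed $x$ the map $p\mapsto y$ is an increasing diffeomorphism. So $p$ and $q$ are smooth functions of $(x,y)$, and
\[
C_A(x,y)=\int_0^xp(x',y)\,dx'=\int_0^y(1-q(x,y'))\,dy'.
\]
Therefore
\begin{equation}\label{eq:gen}
\partial_xf_A=1-2p,\qquad\partial_yf_A=2q-1 .
\end{equation}
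In other words, $f_A$ is a generating function for $A$ in the classical sense \cite{Gol}. In particular, $\mu_A$ determines $A$.

\begin{lemma}\label{lem:compose}
Let $A$ and $B$ be twist maps with angles less than $\pi/2$. If $AB$ is a twist map, then $\beta_A\beta_B=\beta_{AB}$.
\end{lemma}
\begin{proof}
Fix $x,w\in\II$ and put $G(y)=f_A(x,y)+f_B(y,w)$. By \eqref{eq:gen}, $G'(y)=2(q-p)$, where $q$ and $p$ are determined by
\[
A(y,q)\in\{x\}\times\II,\qquad(y,p)\in B(\{w\}\times\II).
\]
The zeros of $G'$ thus correspond to the points of $\{w\}\times\II$ that $AB$ sends into $\{x\}\times\II$. There is exactly one such point, so $G'$ has a unique zero $y_0$. It depends smoothly on $(x,w)$.

For $y$ near $0$ or $1$, the maps $A$ and $B^{-1}$ agree with rotations on $\{y\}\times\II$. Both angles are acute, so $(q,p)\to(0,1)$ as $y\to0$, and $(q,p)\to(1,0)$ as $y\to1$. Hence $G$ decreases up to $y_0$ and increases afterwards. This shows that $(\mu_A,\mu_B)$ is reduced.

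Since $G'(y_0)=0$, the $x$-derivative of $f_{\mu_A\star\mu_B}(x,w)=G(y_0)$ is $(\partial_xf_A)(x,y_0)$. By \eqref{eq:gen}, this equals $\partial_xf_{AB}(x,w)$. The two functions agree at $x=0$, so $\mu_A\star\mu_B=\mu_{AB}$.
\end{proof}

For small $\phi$, define $\rho_0(\phi)=\beta_{\phi R}\beta_R^{-1}$.

\begin{lemma}\label{lem:local}
Let $A$ be a twist map of angle at most $\pi/2$. For small $\phi$, we have $\beta_{\phi A}=\rho_0(\phi)\beta_A$. For small $\phi$ and $\psi$, we have $\rho_0(\phi\psi)=\rho_0(\phi)\rho_0(\psi)$.
\end{lemma}
\begin{proof}
Let $\e>0$ be less than the angle of $A$, and such that $A'=R_{-\e}A$ is a twist map. Whenever $\phi R_\e$ and $\phi A$ are twist maps, Lemma~\ref{lem:compose} gives $\beta_{\phi A}=\beta_{\phi R_\e}\beta_{A'}$ and $\beta_A=\beta_{R_\e}\beta_{A'}$. So
\[
\beta_{\phi A}\beta_A^{-1}=\beta_{\phi R_\e}\beta_{R_\e}^{-1}.
\]
The same computation with $R$ in place of $A$ shows that the right side is $\rho_0(\phi)$ for small $\phi$. For the second assertion, take $A=\psi R$. The single value $\e=\pi/4$ works for all small $\psi$, and we obtain $\beta_{\phi\psi R}=\rho_0(\phi)\beta_{\psi R}$.
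\end{proof}

\begin{theorem}\label{thm:embed}
There is an injective homomorphism $\rho:\HH\to\B$ such that, for every path $\phi_t$ starting at the identity, $\rho(\phi_t)=\rho_0(\phi_t)$ when $t$ is near $0$. It satisfies $\ell\circ\rho=2\Cal$.
\end{theorem}
\begin{proof}
Given a path from the identity to $\phi$, choose a fine subdivision $0=t_0<\dots<t_m=1$, and put
\[
\rho(\phi)=\rho_0(\phi_{t_m}\phi_{t_{m-1}}^{-1})\cdots\rho_0(\phi_{t_1}\phi_{t_0}^{-1}).
\]
By Lemma~\ref{lem:local}, this is unchanged by refinement. Cutting a homotopy into small squares shows that it depends only on the homotopy class of the path, and hence only on $\phi$. Concatenating paths shows that $\rho$ is a homomorphism.

Let $\psi\in\ker\rho$, and let $\phi_t$ be a path starting at the identity. The commutator $\chi_t=\psi\phi_t\psi^{-1}\phi_t^{-1}$ lies in the kernel. For $t$ near $0$, this gives $\mu_{\chi_tR}=\mu_R$, so $\chi_t=\id$. If $\psi\neq\id$, it moves some small disc off itself, and a nontrivial flow supported in that disc gives a contradiction. So $\rho$ is injective.

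By subdivision, it suffices to prove the last formula along a smooth path for which each $\phi_tR$ is a twist map. Put $C_t=C_{\phi_tR}$. By \eqref{eq:gen}, $C_t=xy$ near the boundary of the square, and $\phi_t$ carries the line $p=y$ to the graph of $\partial_xC_t(\cdot,y)$. Hence $\partial_tC_t+H_t(x,\partial_xC_t)$ is independent of $x$. It vanishes near $x=0$, so it is zero. Using \eqref{eq:length} and integrating by parts, we find
\begin{align*}
\frac{d}{dt}\,\ell(\mu_{\phi_tR})&=-2\iint\partial_tC_t\;\partial_x\partial_yC_t\,dx\,dy\\
&=2\iint H_t(x,\partial_xC_t)\,\partial_x\partial_yC_t\,dx\,dy=2\int_SH_t\,dx\,dp.\qedhere
\end{align*}
\end{proof}

\subsection{The interleaving metric}
Objects $X,Y\in\D$ are \emph{$\e$-interleaved} if there are maps $u:X\to Y\sh\e$ and $v:Y\to X\sh\e$ with $v\sh\e\, u=z^{2\e}$ and $u\sh\e\, v=z^{2\e}$. For $g,h\in\B$, put
\[
d(g,h)=\sup_{X\in\D}\ \inf\{\e\ge0\mid\Phi_gX\text{ and }\Phi_hX\text{ are }\e\text{-interleaved}\}.
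\]

\begin{lemma}\label{lem:metric}
The function $d$ is a bi-invariant metric, and $d(\beta_\mu,\beta_\nu)\le\|f_\mu-f_\nu\|_\infty$.
\end{lemma}
\begin{proof}
Composing interleavings gives the triangle inequality. Each $\Phi_\mu$ is an equivalence commuting with $\sh s$ and $z^s$, which gives bi-invariance. For $\e=\|f_\mu-f_\nu\|_\infty$, the inclusions $K_\mu\subseteq K_\nu\sh\e$ and $K_\nu\subseteq K_\mu\sh\e$ induce interleavings. This proves the inequality, and shows that $d$ is finite.

Suppose that $d(g,1)=0$. For $M\in\A$ and $j\ne0$, the module $H^j\Phi_gM$ is killed by $z^s$ for every $s>0$. It is firm, so it is zero. By Corollary~\ref{cor:garside}(2), $g=1$.
\end{proof}

\begin{theorem}\label{thm:dense}
The subgroup $\rho(\HH)$ is dense in $\B$.
\end{theorem}
\begin{proof}
Let $\mathcal C$ be the set of permutons with a smooth positive density which equals $1$ near the boundary of the square. For $\mu\in\mathcal C$, the maps
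\[
(x,y)\mapsto(y,1-\partial_yC_\mu),\qquad(x,y)\mapsto(x,\partial_xC_\mu)
\]
are diffeomorphisms of $S$, and the Jacobian of each is the density of $\mu$. The inverse of the first, followed by the second, is a twist map $A$ of angle $\pi/2$ with $\mu_A=\mu$.

The line segment in $\mathcal C$ from the uniform permuton to $\mu$ thus gives twist maps $A_t$ with $A_0=R$ and $A_1=A$. The maps $A_tR^{-1}$ form a path in $\HH$. By Lemma~\ref{lem:local}, the element $\rho(A_tR^{-1})^{-1}\beta_{A_t}$ is locally constant in $t$. Therefore
\begin{equation}\label{eq:coset}
\beta_\mu\in\rho(\HH)\beta_R\qquad\text{for all }\mu\in\mathcal C .
\end{equation}

Next, let $\mu$ be any permuton. Divide $[0,1]$ into equal intervals $I_1,\dots,I_n$. Choose smooth functions $0\le\chi_i<1$, supported in the interiors of the $I_i$, with a common integral. Then
\[
1+\sum_{i,j}\bigl(n^2\mu(I_i\times I_j)-1\bigr)\chi_i(x)\chi_j(y)
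\]
is the density of a permuton $\mu'\in\mathcal C$. As the common integral tends to $1/n$, the mass $\mu'(I_i\times I_j)$ tends to $\mu(I_i\times I_j)$. Taking $n$ large, we can therefore make $\|f_\mu-f_{\mu'}\|_\infty$ arbitrarily small.

Let $\B'$ be the closure of $\rho(\HH)$. It is a subgroup, since $d$ is bi-invariant. By \eqref{eq:coset} and Lemma~\ref{lem:metric}, the closed coset $\B'\beta_R$ contains every generator $\beta_\mu$. In particular it contains $\beta_\id=1$, so it equals $\B'$. Hence $\B'=\B$.
\end{proof}

\begin{corollary}
Each set $\{g\in\B\mid\Delta^i\le g\le\Delta^j\}$ is compact, and $\ell$ is continuous on it. In particular, the Calabi invariant is continuous for $d$ on any set of diffeomorphisms of uniformly bounded cohomological amplitude.
\end{corollary}
\begin{proof}
The permutons form a compact space for the distance $\|f_\mu-f_\nu\|_\infty$, and $\ell$ is continuous on this space by \eqref{eq:length}. By Corollary~\ref{cor:garside}(3) and Lemma~\ref{lem:metric}, the map $(\mu_1,\dots,\mu_{j-i})\mapsto\Delta^i\beta_{\mu_1}\cdots\beta_{\mu_{j-i}}$ is a continuous surjection from a compact space onto the given set. It is therefore a quotient map, and its composite with $\ell$ is continuous.
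\end{proof}

Theorems~\ref{thm:auto} and~\ref{thm:dense} concern bounded complexes. We leave open whether, up to $t$-exact autoequivalences, the full completion of $\HH$ for $d$ describes the graded autoequivalences of the unbounded version of $\D$.

\begin{thebibliography}{DDGKM}

\bibitem[AI]{AI} T.~Asano and Y.~Ike. Completeness of derived interleaving distances and sheaf quantization of non-smooth objects. arXiv:2201.02598.

\bibitem[AM]{AM} T.~Aihara and Y.~Mizuno. Classifying tilting complexes over preprojective algebras of Dynkin type. \emph{Algebra Number Theory} 11, 2017.

\bibitem[BIRS]{BIRS} A.~B.~Buan, O.~Iyama, I.~Reiten and J.~Scott. Cluster structures for 2-Calabi--Yau categories and unipotent groups. \emph{Compos. Math.} 145, 2009.

\bibitem[BP]{BP} N.~Berkouk and F.~Petit. Ephemeral persistence modules and distance comparison. arXiv:1902.09933.

\bibitem[BT]{BT} C.~Brav and H.~Thomas. Braid groups and Kleinian singularities. \emph{Math. Ann.} 351, 2011.

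\bibitem[Cri]{Cri} J.~Crisp. Injective maps between Artin groups. In \emph{Geometric group theory down under}. De Gruyter, 1999.

\bibitem[DDGKM]{DDGKM} P.~Dehornoy, F.~Digne, E.~Godelle, D.~Krammer and J.~Michel. \emph{Foundations of Garside theory}. EMS Tracts in Mathematics 22, 2015.

\bibitem[Def]{Def} C.~Defant. Permutons from Demazure products. arXiv:2505.15630.

\bibitem[GG]{GG} J.-M.~Gambaudo and \'E.~Ghys. Enlacements asymptotiques. \emph{Topology} 36, 1997.

\bibitem[GKS]{GKS} S.~Guillermou, M.~Kashiwara and P.~Schapira. Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems. \emph{Duke Math. J.} 161, 2012.

\bibitem[Gol]{Gol} C.~Gol\'e. \emph{Symplectic twist maps}. World Scientific, 2001.

\bibitem[HW]{HW} W.~Hara and M.~Wemyss. Spherical and semibrick classifications. arXiv:2205.11552.

\bibitem[IR]{IR} O.~Iyama and I.~Reiten. Fomin--Zelevinsky mutation and tilting modules over Calabi--Yau algebras. \emph{Amer. J. Math.} 130, 2008.

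\bibitem[IU]{IU} A.~Ishii and H.~Uehara. Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces. \emph{J. Differential Geom.} 71, 2005.

\bibitem[KS]{KS} M.~Khovanov and P.~Seidel. Quivers, Floer cohomology, and braid group actions. \emph{J. Amer. Math. Soc.} 15, 2002.

\bibitem[KZ]{KZ} T.~Kuwagaki and B.~Zhang. Almost mathematics, persistence module, and Tamarkin category. arXiv:2503.15933.

\bibitem[Miz]{Miz} Y.~Mizuno. Classifying $\tau$-tilting modules over preprojective algebras of Dynkin type. \emph{Math. Z.} 277, 2014.

\bibitem[Mos]{Mos} J.~Moser. On the volume elements on a manifold. \emph{Trans. Amer. Math. Soc.} 120, 1965.

\bibitem[Pol]{Pol} A.~Polishchuk. Constant families of $t$-structures on derived categories of coherent sheaves. \emph{Mosc. Math. J.} 7, 2007.

\bibitem[PT]{PT} S.~Presniakov and A.~Tiskin. Geodesics in the continuous Hecke monoid. arXiv:2610.26700.

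\bibitem[RT]{RT} J.~D.~Rock and H.~Thomas. Preprojective categories of type $A$. arXiv:2512.09618.

\bibitem[Sma]{Sma} S.~Smale. Diffeomorphisms of the 2-sphere. \emph{Proc. Amer. Math. Soc.} 10, 1959.

\bibitem[ST]{ST} P.~Seidel and R.~Thomas. Braid group actions on derived categories of coherent sheaves. \emph{Duke Math. J.} 108, 2001.

\bibitem[Tam]{Tam} D.~Tamarkin. Microlocal condition for non-displaceability. In \emph{Algebraic and analytic microlocal analysis}. Springer, 2018.

\end{thebibliography}
\end{document}
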